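\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\pa{\partial}

\begin{document}

\centerline{\large\bf Horizon charges of black holes}
\centerline{\large\bf with arbitrary supertranslation field}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Horizon charges are studied for the Schwarzschild black hole carrying a finite supertranslation field of arbitrary angular dependence. We use the static metric of Comp\`ere and Long and a closed-form metric in an ingoing null gauge, and assume only that the metric is non-degenerate at the horizon. The variation of the surface charge is shown to be integrable for all such fields, and the charge density is a Monge--Amp\`ere operator acting on the field. We prove that the charges determine the mass and the supertranslation field uniquely, and give a convex variational formula for the field. In the null gauge we also prove that every smooth positive charge density is produced by exactly one black hole of the family. In the static gauge this fails, and an explicit obstruction is found. The proofs rest on the observation that a supertranslation acts on the horizon as an optimal transport map.
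\end{abstract}

\section{Introduction}

Supertranslations are the angle-dependent shifts of time at null infinity which, together with the Lorentz transformations, make up the BMS group \cite{bms}. They change the superrotation charges of a black hole. The Schwarzschild solution of a given mass therefore belongs to a family of inequivalent solutions labelled by a function $C$ on the sphere, the supertranslation field \cite{cl,hps}. The horizon has its own infinite-dimensional symmetry algebra and its own charges \cite{koga,dggp}, and one would like to know how much of $C$ can be read off from them.

To first order in $C$, the horizon data and charges were found in \cite{hps,memory}. For finite $C$, the horizon symmetries of the exact static metric of \cite{cl} were studied by Iofa \cite{iofa1,iofa2,iofa3}. In \cite{iofa2} a sufficient condition for integrability of the charge was obtained, and it was verified for fields depending only on the polar angle $\theta$. In the later paper \cite{iofa3} a closed charge was again found only for $C(\theta)$, and the general variation was reported to be non-integrable.

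In this paper we treat finite fields with no symmetry and no smallness assumption. We calculate the charges and then solve the inverse problem of finding the field from them.

In Sect.~2 the static metric is written in terms of a map of the sphere to itself. A metric of the same kind is constructed in the null gauge.

In Sect.~3 we study this map at the horizon. We find its Jacobian and show that it has a global extremal property.

In Sect.~4 the variation of the surface charge is integrated for an arbitrary field, with the mass allowed to vary. This is statement (I).

In Sect.~5 we prove that the charges determine the mass and the field, statement (II).

In Sect.~6 we prove that in the null gauge the charges can be prescribed freely, subject only to positivity, statement (III). Two estimates needed for the proof are derived in the Appendices.

Sect.~7 compares the results and methods with earlier work.

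\section{Metrics with supertranslation field}

In this section we write the supertranslated Schwarzschild metric in two gauges. In both of them the horizon is the surface $r=2M$.

We set $G=1$, $V=1-2M/r$ and $\kappa=1/4M$. Points of the unit sphere are unit vectors $n$ with coordinates $z^a$. The metric, area element, covariant derivative and distance on the sphere are $\gamma_{ab}$, $d\Omega$, $D_a$ and $d(n,m)$. The field $C(n)$ is smooth. Its constant mode is a time translation, so we take $C$ to have zero mean. We put $b=|DC|$.

In each gauge there will be an odd increasing function $\Psi_r(b)$. It defines the map
\begin{equation}\label{map}
\Phi_r(n)=n\cos\Psi_r(b)-\frac{DC}{b}\sin\Psi_r(b),
\end{equation}
which moves $n$ through the angle $\Psi_r(b)$ in the direction of $-DC$. It also defines a function $c_r$ by
\begin{equation}\label{cost}
c_r(0)=0,\qquad c_r'(\Psi_r(b))=b .
\end{equation}

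The static metric of \cite{cl} is obtained from the Schwarzschild metric in isotropic Cartesian coordinates $\vec X$ by the substitution $\vec X=(\rho-C)n-DC$. Let $\rho_s=|\vec X|$. Following \cite{iofa2}, we replace $\rho$ by $r=\rho_s(1+M/2\rho_s)^2$. Since $\rho-C=\sqrt{\rho_s^2-b^2}$, the unit vector $m=\vec X/\rho_s$ has the form (\ref{map}), and
\begin{equation}\label{static}
ds^2=-Vdt^2+\frac{dr^2}{V}+r^2\,dm\cdot dm,\qquad m=\Phi_r(n),\qquad \Psi_r(b)=\arcsin\frac{b}{\rho_s}.
\end{equation}
The differential $dm$ includes the term $\pa_r\Phi_r\,dr$. At the horizon $\rho_s=M/2$, so the metric is defined there for $b<M/2$.

In the null gauge the supertranslation is continued inward along light rays, as in the Bondi and Newman--Unti constructions \cite{bms,nu}. We start from
$$
ds^2=-Vdv_s^2+2dv_sdr+r^2\,dm\cdot dm .
$$
The ingoing rays orthogonal to the cut $v_s=v-C(n)$ of past null infinity have impact parameter $b$. They reach the horizon if $b<3\sqrt3M$. With $R=\sqrt{1-b^2V/r^2}$, we make the substitution
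\begin{gather}
m=\Phi_r(n),\qquad \Psi_r(b)=\int_r^\infty\frac{b\,dr'}{r'^2R},\label{psinull}\\
v_s=v+S(r,n),\qquad S=-C+\int_r^\infty\frac{b^2\,dr'}{r'^2R(1+R)} .\label{shift}
\end{gather}
The integral in (\ref{shift}) equals $c_r(\Psi_r(b))$. Indeed, both vanish at $b=0$, and both have the $b$-derivative $\int_r^\infty b\,dr'/(r'^2R^3)$.

Let $e$ be the unit tangent at $m$ to the great circle along which $n$ was moved. From (\ref{map}) we have $e\cdot\pa_am=\pa_a\Psi_r-\pa_aC/b$. Therefore
$$
\pa_aS=b\,e\cdot\pa_am,\qquad \pa_rS=-\frac{1-R}{VR},\qquad \pa_rm=-\frac{b\,e}{r^2R}.
$$
These relations give
\begin{gather*}
g_{vr}=1-V\pa_rS=\frac1R,\qquad g_{ra}=\frac{\pa_aS}{R}+r^2\pa_rm\cdot\pa_am=0,\\
g_{rr}=\frac{-(1-R)^2-2R(1-R)+1-R^2}{VR^2}=0 .
\end{gather*}
The exact metric in the null gauge is thus
\begin{equation}\label{null}
ds^2=-V(dv+\pa_aS\,dz^a)^2+\frac{2\,dv\,dr}{R}+r^2\,\pa_am\cdot\pa_bm\,dz^adz^b .
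\end{equation}
At large $r$ its angular part is $r^2\gamma_{ab}-2rD_aD_bC+O(1)$. The shear is therefore $C_{ab}=-(2D_aD_b-\gamma_{ab}D^2)C$, as in \cite{cl}.

\section{Horizon map and regular fields}

In this section we obtain the properties of $\Phi_r$ that are used in the rest of the paper. The two gauges are treated together. Quantities without the subscript $r$ refer to $r=2M$.

Let $J_r$ be the Jacobian of $\Phi_r$ with respect to $d\Omega$. It is also the Jacobian of the full change of coordinates of Sect.~2. In both gauges the metric on a section of the horizon is $4M^2\Phi^*\gamma$. We call the field $C$ {\it regular} if $\Phi$ is defined on the whole sphere and this metric is non-degenerate, that is, if $J$ has no zeros.

Where $\Psi_r<\pi$, the definitions (\ref{map}) and (\ref{cost}) give
\begin{equation}\label{first}
DC(n)=D_n\,c_r(d(n,m))\big|_{m=\Phi_r(n)} .
\end{equation}
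We use orthonormal frames that are parallel along the geodesic from $n$ to $m$, with the first vector tangent to it. The second derivatives of $c_r(d(n,m))$ are then
$$
D_nD_nc_r={\rm diag}(c_r'',\ c_r'\cot d),\qquad D_nD_mc_r=-{\rm diag}(c_r'',\ c_r'/\sin d).
$$
We regard the first matrix as a function of the vector $p=DC$, with $b=|p|$:
\begin{equation}\label{A}
A_{ab}(p)=\beta\gamma_{ab}+(\alpha-\beta)\frac{p_ap_b}{b^2},\qquad \alpha=\frac1{\Psi_r'(b)},\qquad \beta=b\cot\Psi_r(b).
\end{equation}
It is smooth at $p=0$, because $\Psi_r$ is odd and analytic with $\Psi_r'(0)>0$. Differentiating (\ref{first}) with respect to $n$, we obtain
\begin{equation}\label{W}
-(D_nD_mc_r)\,d\Phi_r=W_r,\qquad W_{r\,ab}\equiv A_{ab}(DC)-D_aD_bC .
\end{equation}
Taking the determinant at the horizon gives
\begin{equation}\label{J}
J=\frac{\Psi'(b)\sin\Psi(b)}{b}\,\det W^a{}_b .
\end{equation}
In the static gauge $\alpha=\beta=H\equiv\sqrt{M^2/4-b^2}$ at the horizon, and
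\begin{equation}\label{Jstatic}
J=\frac2M\left(H-D^2C+\frac{\det(D^aD_bC)}{H}\right).
\end{equation}

We now show that a field for which $\Phi$ is defined is regular if and only if
\begin{equation}\label{reg}
\Psi(b)<\pi\quad\text{and}\quad W>0\quad\text{on the whole sphere.}
\end{equation}
Sufficiency follows from (\ref{J}). Conversely, let $C$ be regular. At a maximum of $C$ we have $b=0$ and $W>0$. Consider the connected component of the set $\{\Psi<\pi\}$ which contains this point. There $\det W\neq0$, so $W>0$. At a boundary point of the component $\beta$ would tend to $-\infty$, which is incompatible with $W>0$. Hence the component is the whole sphere.

Both $\Psi_r$ and $\Psi_r'$ decrease with $r$, so $W_r\geq W>0$. A regular field therefore gives a metric which is non-degenerate for all $r\geq2M$. Each $\Phi_r$ is a local diffeomorphism of the sphere, hence a covering, hence a diffeomorphism. In particular,
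\begin{equation}\label{area}
dA=4M^2J\,d\Omega,\qquad J>0,\qquad \oint J\,d\Omega=4\pi .
\end{equation}
In the static gauge, (\ref{reg}) is the condition of \cite{cl} that the singular locus of the supertranslation lies inside the horizon.

Next we derive the extremal property. In the null gauge $\Psi(b)$ increases from $0$ to $\infty$, so $c$ is smooth on $[0,\pi]$ and $c''>0$. In the static gauge $c(d)=\frac M2(1-\cos d)$ for $d\leq\pi/2$, and we continue it to $d\leq\pi$ with the constant slope $c'=M/2$. We write $c(n,m)$ for $c(d(n,m))$.

Let $C$ be regular, fix $m$, and let $n$ be a point where $C(n)-c(n,m)$ is largest. This point is not the antipode of $m$, because there $-c$ increases at the rate $c'(\pi)>0$ in all directions. The function is thus differentiable at $n$, and $DC=D_nc$. In particular $c'(d(n,m))=b$. In the static gauge $b<M/2$, so $d(n,m)<\pi/2$. In both gauges it follows that $d(n,m)=\Psi(b)$ and $m=\Phi(n)$. Since $\Phi$ is one-to-one, we have proved that
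\begin{equation}\label{max}
C(n)-c(n,\Phi(n))\ \geq\ C(n')-c(n',\Phi(n))\qquad\text{for all }n,\ n' .
\end{equation}

Finally, we vary the field, $\delta_TC=T$. The variation of (\ref{first}) is $DT=(D_nD_mc_r)\,\delta_T\Phi_r$. Comparing with (\ref{W}), we find
\begin{equation}\label{Y}
\delta_T\Phi_r=d\Phi_r(Y_r),\qquad Y_r=-W_r^{-1}DT .
\end{equation}
The form $J\,d\Omega=\Phi^*d\Omega$ changes by its Lie derivative along $Y$, so
\begin{equation}\label{lin}
\delta_TJ=-D_a\big(J\,(W^{-1})^{ab}D_bT\big).
\end{equation}

\section{Surface charge for arbitrary supertranslation field}

In this section we calculate the variation of the surface charge and integrate it over the space of regular fields.

Let $h_{\mu\nu}=\delta g_{\mu\nu}$ and $\Theta^\mu=\nabla_\nu h^{\mu\nu}-\nabla^\mu h$. On a surface of constant time $t$ and constant radial coordinate $\ell$, the Iyer--Wald expression \cite{iw} is
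\begin{equation}\label{IW}
\not\!\delta Q_\chi=\frac1{16\pi}\oint d^2z\,\Big\{\delta\big[\sqrt{-g}\,(\nabla^\ell\chi^t-\nabla^t\chi^\ell)\big]+\sqrt{-g}\,(\chi^t\Theta^\ell-\chi^\ell\Theta^t)\Big\}.
\end{equation}
The variation $\delta$ does not act on the components $\chi^\mu$.

In the static gauge we take $\ell=\int_{2M}^rV^{-1/2}dr$, and compare metrics at equal $(t,\ell,z^a)$. The radius $\rho_s$ is a smooth function of $\ell$, and (\ref{static}) becomes
\begin{equation}\label{adm}
ds^2=-N^2dt^2+d\ell^2+\sigma_{ab}(dz^a+w^ad\ell)(dz^b+w^bd\ell).
\end{equation}
Here $N=V^{1/2}=\kappa\ell+O(\ell^3)$, $\sigma=r^2\Phi_r^*\gamma$ and $w=(d\Phi_r)^{-1}\pa_\ell\Phi_r$. All of these are smooth up to $\ell=0$.

The near-horizon generators of \cite{iofa2} are series in $(r-2M)^{1/2}$. In the present coordinates they are smooth in $\ell$ and satisfy
\begin{equation}\label{gen}
\chi^t=f+O(\ell),\qquad \chi^\ell=O(\ell),\qquad \pa_t\chi^\ell=O(\ell^2),\qquad \pa_t\chi^a=O(\ell^2).
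\end{equation}
Every function $f(z)$ occurs. For example, the vector field with $\chi^t=f$ and spatial components $\chi^i=tN^2g^{ia}\pa_af$ preserves the gauge $g_{ti}=0$ exactly.

Let $\pa_\perp=\pa_\ell-w^a\pa_a$ be the unit normal to the surfaces $\ell={\rm const}$. Since $\sqrt{-g}=N\sqrt\sigma$, we have
$$
\sqrt{-g}\,(\nabla^\ell\chi^t-\nabla^t\chi^\ell)=\frac{\sqrt\sigma}{N}\big[\pa_\perp(N^2\chi^t)+\pa_t\chi^\ell\big]=2\kappa f\sqrt\sigma+O(\ell).
$$
The metric and its variation are static, so $\Theta^t=0$. To find $\Theta^\ell$, let $q_{ij}$, ${\cal D}_i$ and $K_{ij}$ be the induced metric, its covariant derivative and the extrinsic curvature of the surfaces $\ell={\rm const}$. The standard formula for the variation of $K=q^{ij}K_{ij}$ (see \cite{hw}) reads
$$
\Theta^\ell=-2\delta K-K^{ij}\delta q_{ij}-{\cal D}_i(q^{ij}h_{j\perp}).
$$
The last term and the angular components of $K^i{}_j$ are bounded at $\ell=0$. The remaining component is $K^t{}_t=N'/N$. Hence
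$$
N\Theta^\ell=-2N\,\delta(N'/N)-2N'\,\delta N/N+O(\ell)=-2\delta\kappa+O(\ell).
$$
In (\ref{IW}) the terms with $\delta\kappa$ cancel, and at the horizon we obtain
\begin{equation}\label{dQ}
\not\!\delta Q_\chi=\frac{\kappa}{8\pi}\oint f\,\delta(dA).
\end{equation}

The Barnich--Brandt expression \cite{bb}, which was used in \cite{iofa2}, differs from (\ref{IW}) by a term proportional to $h^{\nu[t}(L_\chi g)_\nu{}^{\ell]}$. In an orthonormal frame adapted to (\ref{adm}), $h$ is bounded and has no time-space components. Only the time-space components of $L_\chi g$ then enter. They are controlled by $N^{-1}(g_{ij}\pa_t\chi^j-N^2\pa_i\chi^t)$, which is $O(\ell)$ by (\ref{gen}). So this expression also gives (\ref{dQ}).

In the null gauge we introduce the affine parameter $\varrho=\int_{2M}^rdr/R$. The metric (\ref{null}) takes the Gaussian null form of \cite{dggp}, with $g_{v\varrho}=1$, $g_{\varrho\varrho}=g_{\varrho a}=0$ and
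$$
g_{vv}=-2\kappa\varrho+O(\varrho^2),\qquad g_{va}=-2\kappa\varrho\,\pa_aS+O(\varrho^2),\qquad g_{ab}=\sigma_{ab}+O(\varrho),
$$
where now $\sigma=4M^2\Phi^*\gamma$. The horizon supertranslations of \cite{dggp} are independent of $v$ and have $\chi^v=f(z)$, $\chi^\varrho=O(\varrho^2)$ and $\chi^a=O(\varrho)$. At $\varrho=0$ we find
$$
\nabla^\varrho\chi^v-\nabla^v\chi^\varrho=-\pa_\varrho\chi_v=2\kappa f,\qquad \Theta^\varrho=\pa_\varrho h^{\varrho\varrho}=-2\delta\kappa .
$$
For the second equality we used that only $h^{ab}$ is nonzero at $\varrho=0$, and that $\Gamma^\varrho_{ab}$ and $\nabla^\varrho h$ vanish there. Formula (\ref{IW}), with $(v,\varrho)$ in place of $(t,\ell)$, again gives (\ref{dQ}).

At fixed $M$ the expression (\ref{dQ}) is an exact variation. It is linear in $\chi$, so for variable $M$ it becomes exact when the generator is divided by $\kappa$. Using (\ref{area}), we arrive at the first result.

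\medskip\noindent
{\bf (I)} {\it In both gauges the charge of the generator $\chi/\kappa$ is integrable on the space of all pairs $(M,C)$ with regular $C$. It equals
\begin{equation}\label{Q}
Q_f=\frac{M^2}{2\pi}\oint f\,J\,d\Omega ,
\end{equation}
where $J$ is given by (\ref{J}). At fixed $M$ the charge of $\chi$ itself is $\kappa Q_f$.}

\medskip\noindent
The additive constant is fixed by requiring that $Q_f$ vanish with the area. For $f=1$, the quantity $2\pi Q_1=4\pi M^2$ is the entropy, for every $C$.

\section{Reconstruction of the field from the charges}

In this section we show that no information about $M$ and $C$ is lost in passing to the charges (\ref{Q}).

The mass is found from $Q_1=2M^2$, and it fixes the function $c$. From (\ref{lin}), the response of the charges to a supertranslation is
\begin{equation}\label{resp}
\delta_TQ_f=\frac{M^2}{2\pi}\oint J\,(W^{-1})^{ab}D_af\,D_bT\,d\Omega .
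\end{equation}
This form is symmetric in $f$ and $T$, and positive for $f=T\neq{\rm const}$. Thus every non-constant infinitesimal supertranslation changes the charges.

To compare fields which are far apart we use (\ref{max}). For a Lipschitz function $u$ on the sphere, define
\begin{equation}\label{I}
I[u]=\oint\hat u\,d\Omega-\frac{2\pi}{M^2}\,Q_u,\qquad \hat u(m)=\max_n\,[u(n)-c(n,m)].
\end{equation}
Here $Q_u$ is the charge (\ref{Q}) of the given black hole with $f=u$. The functional $I$ is convex, and it depends on the black hole only through its charges. The change of variables $m=\Phi(n)$ in the first integral gives
$$
I[u]=\oint\big[\hat u(\Phi(n))-u(n)\big]J\,d\Omega\ \geq\ -\oint c(n,\Phi(n))\,J\,d\Omega .
$$
By (\ref{max}), equality holds for $u=C$.

Suppose that equality holds for some $u$. Since $J>0$ and the integrands are continuous, $\hat u(\Phi(n))=u(n)-c(n,\Phi(n))$ for every $n$. So $n$ is a maximum point of $u-c(\cdot,\Phi(n))$. By (\ref{first}), $Du=DC$ wherever $u$ is differentiable, that is, almost everywhere. Hence $u-C$ is constant. This proves the second result.

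\medskip\noindent
{\bf (II)} {\it In each gauge, two black holes with regular fields and the same charges $Q_f$ have the same $M$ and the same $C$. The mass is $M=\sqrt{Q_1/2}$, and $C$ is the unique minimizer of (\ref{I}) among Lipschitz functions of zero mean.}

\section{Admissible values of the charges}

In this section we ask which densities $J$ are produced by regular fields. By (\ref{area}), $J$ must be smooth and positive and have mean value $1$.

In the static gauge these conditions are not sufficient. The map $\Phi$ moves points by less than $\pi/2$, and the integral of $J$ over a set is the area of its image. For every spherical cap $B$ of radius $\theta_0<\pi/2$ we therefore have
\begin{equation}\label{obst}
\int_BJ\,d\Omega<2\pi(1+\sin\theta_0).
\end{equation}
This excludes strongly concentrated densities.

For a density $J(\theta)$ the problem can be solved explicitly. By (II), a solution must be axially symmetric. Then $\Phi$ sends $(\theta,\varphi)$ to $(\vartheta,\varphi)$, where $\vartheta=\theta-\Psi(C')$ increases from $0$ to $\pi$. Equality of areas gives
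\begin{equation}\label{axial}
\cos\vartheta=1-\int_0^\theta J\sin\theta'\,d\theta',\qquad C'=\Psi^{-1}(\theta-\vartheta).
\end{equation}
The function $\theta-\vartheta$ is smooth and odd about both poles, and $\theta\mapsto\vartheta$ defines a diffeomorphism of the sphere. So (\ref{axial}) gives a regular field whenever $\theta-\vartheta$ lies in the range of $\Psi$. In the static gauge $C'=\frac M2\sin(\theta-\vartheta)$, and a solution exists exactly when $|\theta-\vartheta|<\pi/2$ for all $\theta$.

We now show that in the null gauge there is no obstruction, with or without symmetry. Fix $M$ and a smooth positive $J$ of mean value $1$. We use the continuity method. Let ${\cal T}$ be the set of $\tau\in[0,1]$ for which $J_\tau=1-\tau+\tau J$ is the density of a regular field. The point $\tau=0$ belongs to ${\cal T}$, with $C=0$.

The set ${\cal T}$ is open. The conditions (\ref{reg}) are open in the H\"older space ${\cal C}^{2,1/2}$, and the density of a field satisfying them has mean value $1$. The linearization (\ref{lin}) is an elliptic operator in divergence form with positive definite coefficients. It is therefore an isomorphism between the zero-mean subspaces of ${\cal C}^{2,1/2}$ and ${\cal C}^{0,1/2}$. The implicit function theorem gives solutions for nearby $\tau$, and they are smooth by elliptic regularity.

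To prove that ${\cal T}$ is closed, we need bounds that are uniform in $\tau$. First we show that $\Psi$ stays away from $\pi$. Let $c_1=c'(\pi)$ and $c_2=\min_{[0,\pi]}c''>0$. Suppose that $d(n_0,\Phi(n_0))=\pi-\eta$ with $\eta\leq\pi/2$. Take any $n$ with $\lambda\equiv d(n,n_0)\geq\pi/2$, and put $L=d(n_0,\Phi(n))$. Adding the inequalities (\ref{max}) for the pairs $(n,n_0)$ and $(n_0,n)$, we get
$$
c(L)-c(n,\Phi(n))\ \geq\ c(\pi-\eta)-c(n,\Phi(n_0)).
$$
By the triangle inequality,
$$
d(n,\Phi(n))\geq(L-\lambda)_+,\qquad d(n,\Phi(n_0))\leq\pi-\lambda+\eta ,
$$
where $x_+=\max(x,0)$. The function $G(L)=c(L)-c((L-\lambda)_+)$ thus satisfies
$$
G(\pi)-G(L)\leq2c_1\eta .
$$
On the other hand, $G'(L)\geq c_2\min(L,\lambda)\geq c_2L/2$, so that
$$
G(\pi)-G(L)\geq\frac{\pi c_2}{4}(\pi-L).
$$
It follows that $\Phi$ maps the hemisphere $\lambda\geq\pi/2$ into a cap of radius $8c_1\eta/\pi c_2$ about the antipode of $n_0$. The image has area at least $2\pi\min J_\tau$, and a cap of radius $\epsilon$ has area at most $\pi\epsilon^2$. Hence
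\begin{equation}\label{grad}
\pi-\Psi(b)\ \geq\ \min\left(\frac\pi2,\ \frac{\pi c_2}{8c_1}\sqrt{2\min J_\tau}\right)
\end{equation}
at all points of the sphere.

By (\ref{grad}), $DC$ stays in a fixed compact subset of the disc $\Psi(|p|)<\pi$. In Appendix~A we prove that in this disc, for orthonormal vectors $\xi$ and $\nu$,
\begin{equation}\label{mtw}
\xi^a\xi^b\nu^c\nu^d\,\frac{\pa^2A_{ab}}{\pa p^c\,\pa p^d}<0 .
\end{equation}
This is the Ma--Trudinger--Wang condition \cite{mtw}. In Appendix~B we deduce from it a uniform upper bound on $W$. By (\ref{J}), $\det W$ is bounded below, so the eigenvalues of $W$ lie between two positive constants.

The equation obtained by taking the logarithm of (\ref{J}) is then uniformly elliptic and concave in the second derivatives of $-C$. The Evans--Krylov theorem gives a uniform H\"older bound on these derivatives, and the Schauder estimates bound all higher ones (\cite{gt}, Chapters 17 and 6). Any sequence of solutions thus has a smoothly convergent subsequence, whose limit satisfies (\ref{reg}). So ${\cal T}$ is closed, and ${\cal T}=[0,1]$. Together with (II), this proves the third result.

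\medskip\noindent
{\bf (III)} {\it Let $\mu$ be any smooth positive function on the sphere. There is exactly one metric (\ref{null}), with $M>0$ and a regular field $C$ of zero mean, such that $Q_f=\oint f\mu\,d\Omega$ for all $f$.}

\medskip\noindent
Here $2M^2=\oint\mu\,d\Omega$ and $J=2\pi\mu/M^2$.

Statement (III) also locates the BMS supertranslations among the diffeomorphisms of the horizon. Let $\phi$ be an orientation-preserving diffeomorphism of the sphere, and let $C$ be the regular field whose density is the Jacobian of $\phi$. Then $\phi\circ\Phi^{-1}$ preserves area. Thus, for given $M$, every such $\phi$ factors uniquely into the horizon map of a supertranslation followed by an area-preserving diffeomorphism.

\section{Conclusions}

We have calculated the horizon charges of the Schwarzschild black hole with an arbitrary regular supertranslation field, and have shown that they determine the mass and the field. In the null gauge the correspondence between these black holes and smooth positive charge densities is one-to-one and onto.

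The integrability condition of \cite{iofa2} requires the determinant of the spatial metric, with its singular factor $1/V$ removed, to be a function of the determinant of the angular metric. By (\ref{adm}) we have $g^{rr}=V$, and so $\det g^{(3)}=\det g^{(2)}/V$ for every $C$. Axial symmetry is therefore not needed. For $C=C(\theta)$, formula (\ref{Jstatic}) reproduces the area element in the charge of \cite{iofa1,iofa2}. The paper \cite{iofa3} also considers variations at fixed $\rho$, under which the horizon moves. Statement (I) concerns coordinates in which the horizon stays in place.

In \cite{iofa2} the supertranslations preserving the near-horizon form were restricted by an equation $T+F^aD_aT=0$. Evaluating it at the maximum and the minimum of $T$ shows that its only smooth solution is $T=0$. The restriction disappears when the dependence of the coordinate $r$ on $C$ is taken into account. By (\ref{Y}), the generator of $\delta_TC=T$ in the metric (\ref{static}) is the angular vector field $Y_r$, which belongs to the class (\ref{gen}) for every $T$.

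The form (\ref{dQ}) of the charge variation is known for metrics in Gaussian null coordinates \cite{dggp}. To first order in $C$, the metric (\ref{null}) is that of \cite{hps} up to a shift of $r$. At this order (\ref{Y}) gives $Y=-DT/2M$, the horizon diffeomorphism found in \cite{memory}, and $J=1-D^2C/2M$. The linearized inverse problem is then a Poisson equation. Statements (II) and (III) solve the nonlinear problem for all regular fields. In the static gauge $J=1-2D^2C/M$ at first order, so the relation between the field and the charges depends on how the supertranslation is extended into the bulk.

The methods of Sects.~5 and 6 come from the theory of optimal transport. Inequality (\ref{max}) means that $\Phi$ carries $J\,d\Omega$ to $d\Omega$ at the least total cost $c$, and (\ref{I}) is the Kantorovich dual functional. The uniqueness argument and the factorization follow the pattern of Brenier and McCann \cite{bm}. The cost $1-\cos d$, which appears in the static gauge, was studied in \cite{gm,kw}. The scheme of the existence proof is due to Ma, Trudinger and Wang \cite{mtw}, Delano\"e and Loeper \cite{dl}, and Loeper \cite{loeper}, who treated the costs $d^2/2$ and $-\log|n-m|$ on the sphere. Condition (\ref{mtw}) for other functions of the distance was studied in \cite{ll}. To our knowledge, the identification of supertranslations with optimal maps is new, as is the proof of (\ref{mtw}) for the cost defined by Schwarzschild light rays.

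We have not determined all the densities that occur in the static gauge without axial symmetry. Rotating black holes have not been considered.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

In this Appendix we prove (\ref{mtw}) in the null gauge. We set $2M=1$ and $x=1/r$. Then
\begin{equation}\label{a1}
\Psi(b)=b\int_0^1\frac{dx}{\sqrt{1-\varepsilon}}=b\left(1+\frac{b^2}{24}+\frac{b^4}{280}+\frac{b^6}{2688}+\cdots\right),\qquad \varepsilon=b^2x^2(1-x).
\end{equation}
All terms of the series are positive. At $b^2=27/5$ the four terms shown give $\Psi>2.32\cdot1.38>\pi$. So $\Psi<\pi$ implies $b^2<27/5$. Since $x^2(1-x)\leq4/27$, we have
\begin{equation}\label{a2}
0\leq\varepsilon<\frac45,\qquad 0\leq\omega\equiv\frac{\varepsilon}{1-\varepsilon}<4 .
\end{equation}

Denote the left side of (\ref{mtw}) by ${\cal F}$. It is the second derivative of $\beta+(\alpha-\beta)(p\cdot\xi)^2/b^2$ along $\nu$. Near $p=0$ we have $\alpha=1-b^2/8+\cdots$ and $\beta=1-3b^2/8+\cdots$, so ${\cal F}=-3/4$ at $p=0$.

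For $b>0$ put $\lambda=(p\cdot\xi)^2/b^2\in[0,1]$. The second derivative along $\nu$ of a function $F(b)$ is $(1-\lambda)F''+\lambda F'/b$, and $p\cdot\xi$ is constant along $\nu$. This gives
\begin{align*}
{\cal F}={}&(1-\lambda)^2\beta''+\lambda^2\left(\frac{\alpha'}b-\frac{2(\alpha-\beta)}{b^2}\right)\\
&+\lambda(1-\lambda)\left(\alpha''-\frac{4\alpha'}b+\frac{5\beta'}b+\frac{6(\alpha-\beta)}{b^2}\right).
\end{align*}
Introduce
$$
X=\frac{b\Psi'}{\sin\Psi},\qquad \mu_2=\frac{b\Psi''}{\Psi'},\qquad \mu_3=\frac{b^2\Psi'''}{\Psi'},\qquad P=2+\mu_2-2X\cos\Psi .
$$
From (\ref{A}) we find
\begin{gather*}
\frac{b\alpha'}\alpha=-\mu_2,\qquad \frac{b^2\alpha''}\alpha=2\mu_2^2-\mu_3,\\
\frac\beta\alpha=X\cos\Psi,\qquad \frac{b\beta'}\alpha=X\cos\Psi-X^2,\qquad \frac{b^2\beta''}\alpha=-X^2P .
\end{gather*}
Substituting and completing the square, we obtain
\begin{equation}\label{a3}
-\frac{b^2{\cal F}}{\alpha}=P\,[(1-\lambda)X-\lambda]^2+\lambda(1-\lambda)(2PX-Z),
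\end{equation}
where
$$
Z=2\mu_2^2-\mu_3+4\mu_2+6-X\cos\Psi-5X^2 .
$$
It is enough to prove that $P>0$ and $2PX-Z>0$.

We have $\Psi'=\int_0^1(1-\varepsilon)^{-3/2}dx$. Let $\langle\,\cdot\,\rangle$ be the average over $x\in[0,1]$ with the weight $(1-\varepsilon)^{-3/2}/\Psi'$. Put $\zeta=\langle\omega\rangle$ and $\Sigma=\langle(\omega-\zeta)^2\rangle$. Differentiation under the integral sign gives
$$
\mu_2=3\zeta,\qquad \mu_3=3\zeta+15(\zeta^2+\Sigma),\qquad k\equiv\frac{b\Psi'}{\Psi}=\left\langle\frac1{1+\omega}\right\rangle^{-1}.
$$
Clearly $X>k>1$, and $k\leq1+\zeta$ by Jensen's inequality. By (\ref{a2}), the difference $\Delta=1+\zeta-k$ satisfies $0\leq\Delta<4$.

Next we average the identity
$$
\frac1{1+\omega}=\frac1{1+\zeta}-\frac{\omega-\zeta}{(1+\zeta)^2}+\frac{(\omega-\zeta)^2}{(1+\zeta)^2(1+\omega)} .
$$
Since $\omega\geq0$, it gives $1/k\leq1/(1+\zeta)+\Sigma/(1+\zeta)^2$. Hence
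\begin{equation}\label{a4}
\Sigma\ \geq\ \frac{(1+\zeta)\Delta}{k}\ \geq\ \Delta .
\end{equation}

For $0<\Psi<\pi$ we have $\Psi\cot\Psi<1$, and so
$$
P=2+3\zeta-2k\Psi\cot\Psi>2+3\zeta-2k\geq\zeta>0 .
$$
For the second quantity, substitution of $\mu_2$ and $\mu_3$ gives
$$
2PX-Z=X^2+5X+6\zeta X+(4X^2-X)(1-\cos\Psi)+15\Sigma-3(\zeta+1)(\zeta+2).
$$
The term containing $1-\cos\Psi$ is non-negative, and we drop it. Using $X>k$, (\ref{a4}) and $\zeta=k+\Delta-1$, we obtain
$$
2PX-Z\ \geq\ 4k(k-1)+3\Delta(4-\Delta)\ >\ 0 .
$$
By (\ref{a3}), ${\cal F}<0$.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

In this Appendix we bound $W$ from above by the maximum principle argument of \cite{mtw}. Put $u=-C$. Since $A$ is even in $p$, equation (\ref{J}) reads
\begin{equation}\label{b1}
\log\det W=\log J_\tau+E(Du),\qquad W_{ij}=u_{ij}+A_{ij}(Du),
\end{equation}
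where $E(p)=\log(b/\Psi'\sin\Psi)$. Subscripts on $u$, and subscripts after a semicolon, denote covariant derivatives. Subscripts after a comma denote derivatives with respect to $p$. The functions $A$ and $E$ are built from $\gamma$ and $p$ alone, so the ordinary chain rule applies to them.

By (\ref{grad}), $A$, $E$ and their $p$-derivatives are bounded uniformly in $\tau$, and the left side of (\ref{mtw}) is at most $-c_0$ for some $c_0>0$. All the constants implied below are independent of $\tau$.

Let $\Lambda$ be the maximum over the sphere of the larger eigenvalue of $W$. We may assume that $\Lambda\geq1$. At the point where it is attained, choose an orthonormal frame in which $W$ is diagonal and $W_{11}=\Lambda$. At this point
$$
W_{11;l}=0,\qquad W_{11;11}\leq0,\qquad W_{11;22}\leq0 .
$$
By (\ref{b1}), $W_{22}=O(1/\Lambda)$. Hence $u_{11}=\Lambda+O(1)$, while $u_{12}$ and $u_{22}$ are $O(1)$.

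Differentiating (\ref{b1}) once gives $W_{22;l}/W_{22}=O(\Lambda)$, so $W_{22;l}=O(1)$. Commuting third derivatives of $u$ produces bounded curvature terms. Therefore, for $i=1,2$ and with no sum over $i$,
$$
u_{lii}=W_{ii;l}-A_{ii,k}\,u_{kl}+O(1)=O(\Lambda).
$$
We now differentiate (\ref{b1}) twice in the direction $1$. By concavity of $\log\det$,
$$
\frac{W_{11;11}}{\Lambda}+\frac{W_{22;11}}{W_{22}}\ \geq\ (\log J_\tau)_{;11}+E_{,kl}\,u_{k1}u_{l1}+E_{,l}\,u_{l11}=O(\Lambda^2).
$$
Since $W_{11;11}\leq0$, it follows that
\begin{equation}\label{b2}
W_{22;11}\geq-{\rm const}\cdot\Lambda .
\end{equation}

On the other hand, the definition of $W$ gives
$$
W_{22;11}=u_{2211}+A_{22,11}\Lambda^2+O(\Lambda),\qquad W_{11;22}=u_{1122}+O(\Lambda).
$$
Commuting fourth derivatives gives $u_{2211}-u_{1122}=O(\Lambda)$. Using $W_{11;22}\leq0$ and $A_{22,11}\leq-c_0$, we obtain
\begin{equation}\label{b3}
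W_{22;11}\leq-c_0\Lambda^2+{\rm const}\cdot\Lambda .
\end{equation}
Inequalities (\ref{b2}) and (\ref{b3}) bound $\Lambda$ uniformly in $\tau$.

\end{document}
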